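# Anticanonical divisors of divisorial contractions to smooth points in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\colon Y\to X$ be a divisorial contraction to a smooth variety of any dimension. We show that, for every $m\ge1$, the image on $X$ of a general member of $|-mK_Y|$ has canonical threshold between $1/(m+1)$ and $1/m$. No fixed $m$ gives the value $1/m$ in all dimensions. Indeed, for each $m$ we construct a divisorial contraction to a smooth point in dimension $4m+4$ which has no log canonical complement of index at most $m$.

## 0. Introduction

M. Kawakita proved that a three-dimensional divisorial contraction $f\colon Y\to X$ to a smooth point is a weighted blow-up with weights $(1,a,b)$ ([K01]). It follows that a general member of $|-K_Y|$, called a general elephant, maps to a Du Val surface. He later established the general elephant theorem for three-fold contractions to Gorenstein points ([K03]). Thus the exceptional divisor is a crepant divisor of a canonical pair $(X,D_X)$ with $D_X$ integral.

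In higher dimensions the expected substitute is a case of V. V. Shokurov's conjecture on $\varepsilon$-log canonical complements. It predicts an integer $m$, depending only on the dimension, and a member $D\in|-mK_Y|$ such that $(Y,\frac1mD)$ is canonical. The statement with "log canonical" in place of "canonical" is a theorem of C. Birkar ([B19]). The statement with "klt" is the subject of the recent preprint [O26]. Toric contractions were treated by F. Ambro ([A22]).

For a smooth target we retain the word "canonical", at the price of changing the coefficient.

**Theorem A.** *Let $f\colon Y\to X$ be a germ of a divisorial contraction with $X$ smooth, and let $m\ge1$. If $D_X$ is the image of a general member of $|-mK_Y|$, then*
$$\frac1{m+1}\le \operatorname{ct}(X,D_X)\le\frac1m .$$
*In particular, the image of a general elephant is canonical with coefficient $\frac12$ in every dimension.*

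Some change of coefficient is necessary in a statement independent of the dimension.

**Theorem B.** *For every $m\ge1$ there is a divisorial contraction $f\colon Y\to X$ to a smooth point in dimension $4m+4$ such that $(Y,\frac1jD)$ is not log canonical for any $1\le j\le m$ and any $D\in|-jK_Y|$.*

These are partial results. They do not prove Shokurov's conjecture, even for contractions to smooth points, since they give no bounded $m$ for which the threshold equals $1/m$. In dimension three, Theorem A for contractions to points is much weaker than the classification in [K01].

The proof of Theorem A combines two known ideas. The first is that the anticanonical algebra of a klt variety contains its own multiplier ideals, with a shift by one in the degree. This is a form of Shokurov's saturation ([S03]). The second is the subadditivity theorem of Demailly, Ein and Lazarsfeld ([DEL00]). We use it as Ein, Lazarsfeld and Smith did in approximating valuation ideals ([ELS03]); when there is a single exceptional divisor, the containment of ideals below is essentially theirs. For Theorem B we embed affine space as the graph of a Fermat polynomial and take a weighted blow-up of the graph.

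## 1. Statement of the theorems

The ground field $k$ is algebraically closed of characteristic zero, and our terminology follows [KM98].

For a prime divisor $T$ over a variety $Y$, we write $A_{Y,\Delta}(T)$ for its log discrepancy with respect to $(Y,\Delta)$, omitting $\Delta$ when it is zero. The canonical threshold $\operatorname{ct}(X,D)$ is the largest $c$ for which $(X,cD)$ is canonical.

**Definition 1.1.** A *divisorial contraction* is a projective birational morphism $f\colon Y\to X$ of normal varieties, of relative Picard number one, such that $Y$ is $\mathbb Q$-factorial and terminal, $-K_Y$ is $f$-ample, and the exceptional locus is a prime divisor.

The main estimate holds in a wider setting. Let $X$ be a smooth affine variety with $K_X\sim0$, and let $f\colon Y\to X$ be projective and birational with $Y$ normal. Let $\Delta$ be an effective $\mathbb Q$-divisor such that $(Y,\Delta)$ is klt and $-(K_Y+\Delta)$ is $f$-nef. Put
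$$G=K_Y+\Delta-f^*K_X .$$
This is an effective $\mathbb Q$-Cartier divisor. Whenever $m\Delta$ is integral, we have the ideal
$$\mathfrak b_m=f_*\mathcal O_Y(-mG)\subseteq\mathcal O_X .$$

A nonzero element $h\in\mathfrak b_m$ gives the member $f^*\operatorname{div}(h)-mG$ of $|-m(K_Y+\Delta)|$, and every member arises in this way. A *general* member is one given by a general element of a finite-dimensional vector space which generates $\mathfrak b_m$.

**Theorem 1.2.** *Let $m\ge1$ be such that $m\Delta$ is integral. Then every prime divisor $T$ over $X$ satisfies*
$$m\operatorname{ord}_TG\le\operatorname{ord}_T\mathfrak b_m\le(m+1)\operatorname{ord}_TG. \tag{1.1}$$
*Consequently,*
$$A_X(T)-\frac{\operatorname{ord}_T\mathfrak b_m}{m}\ \le\ A_{Y,\Delta}(T)\ \le\ A_X(T)-\frac{\operatorname{ord}_T\mathfrak b_m}{m+1}. \tag{1.2}$$

The following corollary contains Theorem A.

**Corollary 1.3.** *Suppose also that $\Delta=0$, that $Y$ is canonical, and that $f$ is not an isomorphism. Let $D_X$ be the image of a general member of $|-mK_Y|$. Then*
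$$\frac1{m+1}\le\operatorname{ct}(X,D_X)\le\frac1m .$$

For Theorem B, fix $m\ge1$ and set
$$b=2m+1,\qquad e=m+1,\qquad d=2b(b+1).$$
Let $X=\mathbb A^{2b+2}$, with coordinates $x_1,\dots,x_{2b},y_1,y_2$ and origin $P$. Put
$$F=x_1^{2b+2}+\dots+x_{2b}^{2b+2}+y_1^{2b}+y_2^{2b},$$
and identify $X$ with the graph $(w=F)\subset\mathbb A^{2b+3}$.

**Theorem 1.4.** *Let $f\colon Y\to X$ be the weighted blow-up of this graph with weights*
$$\operatorname{wt}x_i=b,\qquad \operatorname{wt}y_i=b+1,\qquad \operatorname{wt}w=d+e .$$
*Then $f$ is a divisorial contraction to the smooth point $P$, with discrepancy $d+e+1$. For $1\le j\le m$, no member $D\in|-jK_Y|$ makes $(Y,\frac1jD)$ log canonical over a neighbourhood of $P$.*

## 2. Proof of the theorems

### 2.1. Preliminaries

Let $\mathfrak c$ be a nonzero ideal on a smooth variety $X$, and let $t\ge0$ be rational. The multiplier ideal $\mathcal J(\mathfrak c^t)$ consists of the functions $h$ such that
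$$\operatorname{ord}_Th+A_X(T)>t\operatorname{ord}_T\mathfrak c \tag{2.1}$$
for every prime divisor $T$ over $X$. In particular, $\mathfrak c^r\subseteq\mathcal J(\mathfrak c^r)$ for every positive integer $r$.

**Theorem 2.1** (Subadditivity, [DEL00]). *For rational numbers $s,t\ge0$,*
$$\mathcal J(\mathfrak c^{s+t})\subseteq\mathcal J(\mathfrak c^s)\,\mathcal J(\mathfrak c^t).$$

We return to the setting of Theorem 1.2. The divisor $-G$ is $f$-nef, and it is $f$-big because $f$ is birational. By the relative base point free theorem ([KM98, Theorem 3.24]), there is a positive integer $l$ such that $lG$ is Cartier and $-lG$ is $f$-free.

Fix such an $l$ and put $\mathfrak c=\mathfrak b_l$. Then $\mathfrak c\mathcal O_Y=\mathcal O_Y(-lG)$, so
$$\operatorname{ord}_T\mathfrak c=l\operatorname{ord}_TG \tag{2.2}$$
for every prime divisor $T$ over $X$.

### 2.2. Proof of Theorem 1.2

**Lemma 2.2.** *If $m\Delta$ is integral, then $\mathcal J(\mathfrak c^{(m+1)/l})\subseteq\mathfrak b_m$.*

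*Proof.* Let $T$ be a prime divisor on $Y$, with coefficient $g$ in $G$ and coefficient $\delta\ge0$ in $\Delta$. By the definition of $G$,
$$g=A_X(T)-1+\delta .$$
If $h\in\mathcal J(\mathfrak c^{(m+1)/l})$, then (2.1) and (2.2) give
$$\operatorname{ord}_Th>(m+1)g-A_X(T)=mg-1+\delta\ge mg-1 .$$
Both $\operatorname{ord}_Th$ and $mg$ are integers, so $\operatorname{ord}_Th\ge mg$. This holds for all prime divisors on $Y$, and hence $h\in\mathfrak b_m$. ∎

Theorem 2.1 and Lemma 2.2 yield
$$\mathfrak c^{m+1}\subseteq\mathcal J(\mathfrak c^{m+1})\subseteq\mathcal J(\mathfrak c^{(m+1)/l})^l\subseteq\mathfrak b_m^l .$$
Taking orders along $T$ and using (2.2), we obtain the second inequality of (1.1).

The first inequality holds because $f^*\operatorname{div}(h)-mG$ is effective and $\mathbb Q$-Cartier for every nonzero $h\in\mathfrak b_m$. Finally, (1.2) follows from (1.1) and the identity
$$A_{Y,\Delta}(T)=A_X(T)-\operatorname{ord}_TG. \qquad ∎$$

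### 2.3. Proof of Corollary 1.3

Put $c=1/(m+1)$. Take a log resolution $\pi\colon W\to X$ of $\mathfrak b_m$, and write $\mathfrak b_m\mathcal O_W=\mathcal O_W(-Z)$. By Bertini's theorem, $\pi^*D_X=Z+M$, where $M$ is smooth and has no exceptional component. We have
$$\pi^*(K_X+cD_X)=K_W+cM+(cZ-K_{W/X}).$$

Since $Y$ is canonical, (1.2) shows that $A_X(T)-c\operatorname{ord}_T\mathfrak b_m\ge1$ for every prime divisor $T$ on $W$. In other words, $cZ-K_{W/X}\le0$. The pair $(W,cM)$ is canonical, and therefore so is $(X,cD_X)$.

For the upper bound, note that $f$ has an exceptional prime divisor $E$, because $X$ is smooth and $f$ is not an isomorphism. Its discrepancy $a=\operatorname{ord}_EG$ is positive, and $\operatorname{ord}_ED_X\ge ma$. Thus $(X,tD_X)$ is not canonical for $t>1/m$. ∎

### 2.4. Proof of Theorem 1.4

We compare $f$ with the weighted blow-up $Y_0\to X$ which has weights $b$ on the $x_i$ and $b+1$ on the $y_i$. Let $S$ be its exceptional divisor, and let $H$ be the strict transform of $(F=0)$.

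The polynomial $F$ is homogeneous of weight $d$, and the weights of the $x_i$ and $y_i$ add up to $d+2$. Hence $A_X(S)=d+2$, and $\operatorname{div}(F)$ pulls back to $dS+H$. Since $F$ has an isolated critical point, $S+H$ has simple normal crossings on the smooth orbifold charts of $Y_0$.

**Lemma 2.3.** *The variety $Y$ is normal and $\mathbb Q$-factorial, and $f$ has relative Picard number one. Its exceptional locus is a prime divisor $E$ over $P$, and $-E$ is $f$-ample. The valuation $\operatorname{ord}_E$ is monomial at the generic point of $S\cap H$, with weights $(1,e)$ along $(S,H)$. In particular,*
$$K_Y=f^*K_X+(d+e+1)E .$$

*Proof.* The intersection $S\cap H$ is irreducible, and $Y_0$ is smooth at its generic point. Let $v$ be the monomial valuation in the statement. Its values on $x_i$, $y_i$ and $F$ are $b$, $b+1$ and $d+e$, and its log discrepancy over $X$ is $d+e+2$.

Let $\mathfrak a_r\subseteq\mathcal O_X$ be the ideal generated by the monomials in $x,y,w$ of weight at least $r$. Then $Y=\operatorname{Proj}\bigoplus_r\mathfrak a_r$. The extended Rees algebra of this filtration is a quotient of
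$$k[x,y,w,s]/(s^ew-F).$$
This ring is a domain, and the quotient map becomes an isomorphism after inverting $s$. So the quotient map is an isomorphism, and the associated graded ring is the domain $k[x,y,w]/(F)$.

A nonzero element of degree $r$ in this graded ring is represented by a sum $\sum_\gamma p_\gamma(x,y)F^\gamma$, where each nonzero $p_\gamma$ is homogeneous and not divisible by $F$. Its nonzero terms all have $v$-value $r$, and they have distinct orders along $H$. Their sum therefore has $v$-value $r$. It follows that
$$\mathfrak a_r=\{h\mid v(h)\ge r\}.$$

Consequently $Y$ is normal, and its exceptional locus is a prime divisor $E$ with $\operatorname{ord}_E=v$. Moreover $-E$ is $\mathbb Q$-Cartier and $f$-ample. Since $X$ is factorial, $E$ generates the class group of $Y$. The remaining assertions follow. ∎

**Lemma 2.4.** *Let $T$ be a prime divisor exceptional over $Y_0$ whose centre lies in $S$. Then $A_{Y_0,H}(T)\ge1$. If equality holds, then $\operatorname{ord}_T$ is monomial at the generic point of $S\cap H$, and $\operatorname{ord}_TS=1$.*

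*Proof.* The pair $(Y_0,S+H)$ is log canonical, and
$$A_{Y_0,H}(T)=A_{Y_0,S+H}(T)+\operatorname{ord}_TS .$$
If the centre of $T$ meets the locus with trivial stabiliser, then $\operatorname{ord}_TS$ is a positive integer. In that case both assertions follow, because the log canonical places of a simple normal crossing pair are monomial.

Since $b$ and $b+1$ are coprime, the only loci with nontrivial stabiliser are $S\cap(y=0)$ and $S\cap(x=0)$. Denote by $L_i$ and $M_i$ the strict transforms of $(x_i=0)$ and $(y_i=0)$. Let $u$ be the coordinate defining $S$ on an orbifold chart. We treat the two loci in turn.

*Case 1: the centre lies in $S\cap(y=0)$.* Here the group $\mu_b$ acts on the transversal coordinates $(u,y_1,y_2)$ with weights $(-1,1,1)$. On the chart, $H$ meets the fixed locus transversally, since $\sum_i x_i^{2b+2}$ defines a smooth projective hypersurface. Thus $(Y_0,S+H+M_1+M_2)$ is log canonical near this locus, and
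$$A_{Y_0,H}(T)\ge\operatorname{ord}_T(S+M_1)+\operatorname{ord}_TM_2 .$$
The function $uy_1$ is invariant and vanishes on the centre, so the first term is at least $1$. The second term is positive. Hence $A_{Y_0,H}(T)>1$.

*Case 2: the centre lies in $S\cap(x=0)$.* Now the group is $\mu_{b+1}$. As in Case 1, the pair $(Y_0,S+H+\sum_iL_i)$ is log canonical near the locus. Each of the $2b+1$ divisors $S,L_1,\dots,L_{2b}$ contains the centre and has Cartier index dividing $b+1$ there. Therefore
$$A_{Y_0,H}(T)\ge\frac{2b+1}{b+1}>1. \qquad ∎$$

**Proposition 2.5.** *The variety $Y$ is terminal.*

*Proof.* Outside $E$ the variety $Y$ is smooth. It suffices to consider a prime divisor $T\ne E$ with centre $P$ on $X$. Put
$$\lambda=\operatorname{ord}_TS,\qquad \eta=\operatorname{ord}_TH,\qquad\theta=\operatorname{ord}_TE .$$
The number $\theta$ is the least ratio of the order of a generator $x_i,y_i,w$ to its weight. That is,
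$$\theta=\min\Bigl\{\lambda,\ \frac{d\lambda+\eta}{d+e}\Bigr\}.$$

We have $A_X(T)=A_{Y_0,H}(T)+(d+1)\lambda+\eta$. Together with Lemma 2.3, this gives
$$A_Y(T)=A_{Y_0,H}(T)+(\lambda-\theta)+\bigl(d\lambda+\eta-(d+e)\theta\bigr). \tag{2.3}$$
The last two terms are non-negative.

If $T=S$, then the first term of (2.3) equals $1$ and $\lambda>\theta$, so $A_Y(T)>1$.

Otherwise Lemma 2.4 gives $A_Y(T)\ge1$. Equality would force $\operatorname{ord}_T$ to be monomial along $(S,H)$ with $\lambda=\theta=1$ and $\eta=e$. By Lemma 2.3 this means $T=E$, which we excluded. ∎

Lemma 2.3 and Proposition 2.5 show that $f$ is a divisorial contraction. It remains to examine its anticanonical systems.

Fix $1\le j\le m$. The ideal $\mathfrak b_j=\mathfrak a_{j(d+e+1)}$ is generated by elements $pF^\gamma$, where $p$ is a monomial in $x,y$ of some weight $q$ and
$$q+\gamma(d+e)\ge j(d+e+1).$$
Such a generator has order $q+\gamma d$ along $S$. This order always exceeds $j(d+2)$:

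- If $\gamma<j$, then $q+\gamma d\ge j(d+1)+e>j(d+2)$, because $e>j$.
- If $\gamma=j$, then $q\ge j>0$. So $p$ is not constant, and $q\ge b>2j$.
- If $\gamma>j$, then $q+\gamma d\ge(j+1)d>j(d+2)$, because $d>2j$.

Let $D\in|-jK_Y|$ be defined over a neighbourhood of $P$, and let $D_X$ be its image. Then $K_Y+\frac1jD=f^*(K_X+\frac1jD_X)$, and so
$$A_{Y,\frac1jD}(S)=d+2-\frac1j\operatorname{ord}_SD_X<0 .$$
This proves Theorem 1.4. Since $2b+2=4m+4$, Theorem B follows. ∎
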